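\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[Invariant norms on the Schr\"odinger representation]{Quadratic characters and invariant norms on the $p$-adic Schr\"odinger representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Cp$-valued Schr\"odinger representation of the Heisenberg group over $\Qp$ has a maximal invariant norm, and a family of minimal ones indexed by the Lagrangian Grassmannian. We answer questions of Ophir about these norms. The supremum of the minimal norms over any non-empty open set is equivalent to the maximal norm. On the other hand, there is a continuum of irreducible completions which come from no Lagrangian. We also show that the Weil representation of $Mp_{2d}(\Qp)$ has no invariant norm if $d\ge2$.
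\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Fix a prime $p$ and an integer $d\ge1$. Let $\OO$ be the ring of integers of $\Cp$, let $v$ be the valuation with $v(p)=1$, and put $|\cdot|=p^{-v}$. Fix a character $\psi:\Qp\to\Cp^\times$ with kernel $\Zp$.

Let $\SSS$ be the space of locally constant, compactly supported functions $\Qp^d\to\Cp$. Give $V=\Qp^d\times\Qp^d$ the symplectic form $\langle(a,b),(a',b')\rangle=a\cdot b'-a'\cdot b$, and put
\begin{equation}
\rho(a,b)\phi(x)=\psi(b\cdot x)\,\phi(x+a).
\end{equation}
Then $\rho(w)\rho(w')=\psi(\langle w,w'\rangle)\rho(w')\rho(w)$. These operators generate the \emph{Heisenberg group} $H$, and $\SSS$ is its \emph{Schr\"odinger representation}. It is irreducible.

Over $\mathbb{C}$, the Stone--von Neumann theorem says that this representation has a unique unitary completion. Over $\Cp$ there are many, and the problem is to understand them. All our seminorms are non-archimedean, and \emph{invariant} means $H$-invariant unless another group is named. By irreducibility, a non-zero invariant seminorm is a norm. We say that $\nu$ \emph{dominates} $\nu'$ if $\nu'\le C\nu$ for some $C$. Two norms are \emph{equivalent} if each dominates the other, and \emph{independent} if no non-zero seminorm is dominated by both.

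Let $e$ be the characteristic function of $\Zp^d$. As $w$ runs over representatives of $V/\Zp^{2d}$, including $0$, the vectors $\rho(w)e$ form a basis of $\SSS$. We call the coefficients in $\phi=\sum c(w)\rho(w)e$ the \emph{amplitudes} of $\phi$, and put
\begin{equation}
\|\phi\|_{\max}=\max_w|c(w)|.
\end{equation}
This norm is invariant, and $\nu\le\nu(e)\|\cdot\|_{\max}$ for every invariant norm $\nu$.

At the other end is the sup norm $\|\cdot\|_\infty$. Call $T\in GL(\SSS)$ an \emph{intertwiner over} $g\in Sp(V)$ if, for all $w$, the operator $T\rho(w)T^{-1}$ is $\rho(gw)$ times a root of unity of $p$-power order. Every $g$ has an intertwiner, and the invariant norm
\begin{equation}
\|\phi\|_\ell=\|T\phi\|_\infty/\|Te\|_\infty
\end{equation}
depends only on the Lagrangian subspace $\ell=g^{-1}(0\times\Qp^d)$. Let $\Gr$ be the compact space of Lagrangian subspaces of $V$. For non-empty $I\subset\Gr$ put $\|\cdot\|_I=\sup_{\ell\in I}\|\cdot\|_\ell$.

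Ophir and de Shalit [OdS16] showed that, for $d=1$, the sup norm and its Fourier transform are independent. This is closely related to earlier work of Fresnel and de Mathan [FdM78]. Ophir [O21] then proved that every $\|\cdot\|_\ell$ is minimal, and that its completion is irreducible in a strong sense. He also described $\|\cdot\|_I$ for \emph{finite} $I$, where distinct Lagrangians give independent norms. One of his main tools is local maximality: an invariant norm $\nu$ with $\nu(e)=1$ is \emph{locally maximal} if every invariant norm $\nu'$ dominated by $\nu$, with $\nu'(e)=1$, satisfies $\nu'\le\nu$.

The paper [O21] ends with a list of open questions. We treat the following ones (the wording and the order are ours).
\begin{itemize}
\item[(A)] Is $\|\cdot\|_{\Gr}$ equivalent to $\|\cdot\|_{\max}$?
\item[(B)] Are $\|\cdot\|_{I_1}$ and $\|\cdot\|_{I_2}$ independent whenever $I_1$ and $I_2$ are closed and disjoint?
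\item[(C)] Is there an invariant norm which dominates none of the $\|\cdot\|_\ell$?
\item[(D)] If so, can it be chosen locally maximal?
\end{itemize}

\subsection{The main results}

The answer to (B) is no, and the other three answers are yes. There is no restriction on $p$ or $d$.

\begin{theorem}\label{A}
If $I\subset\Gr$ has non-empty interior, then $\|\cdot\|_I$ is equivalent to $\|\cdot\|_{\max}$. For $I=\Gr$,
\[
\|\phi\|_{\Gr}\le\|\phi\|_{\max}\le p^{6d}\,\|\phi\|_{\Gr}.
\]
\end{theorem}

This settles (A). It also settles (B), since two disjoint compact open sets give equivalent norms. The picture is thus opposite to the one for finite sets.

\begin{theorem}\label{B}
For every real number $0<r<1$ there is a locally maximal invariant norm $\nu_r^*$ which dominates none of the $\|\cdot\|_\ell$, and whose completion is topologically irreducible. If $r\ne r'$, then $\nu_r^*$ and $\nu_{r'}^*$ are independent.
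\end{theorem}

This settles (C) and (D). The proof of Theorem \ref{A} has one more consequence. The metaplectic group acts on $\SSS$ by the Weil representation [W64], which we transport to $\Cp$ by a field isomorphism $\mathbb{C}\simeq\Cp$. It preserves the subspaces of even and of odd functions.

\begin{theorem}\label{C}
If $d\ge2$, neither the even nor the odd part of the Weil representation has a norm invariant under $Mp_{2d}(\Qp)$.
\end{theorem}

We do not classify all irreducible completions of $\SSS$. Nor do we describe the completion for $\|\cdot\|_I$ when $I$ is infinite and nowhere dense.

\subsection{An outline of the proof}

The approach has features in common with the work of Assaf, Kazhdan and de Shalit [AKdS13] on integral structures in Kirillov models of $GL_2$, which builds on [KdS12]. They write down a lattice spanned by additive characters supported on discs, and they bound amplitudes rather than values. They proceed one annulus at a time, measuring the coefficients by lattices of polynomials bounded on a disc. Our use of annuli is in their style, and similar lattices of polynomials appear below, with discs around roots of unity. Our main ingredient is the use of quadratic characters.

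Let $\FF\phi(y)=\int\phi(x)\psi(-x\cdot y)\,dx$, where $\Zp^d$ has volume $1$. For $1\le j\le d$ put
\begin{equation}
U_j\phi(x)=\psi(x_j^2)\phi(x),\qquad U_j'=\FF^{-1}U_j\FF.
\end{equation}
These operators fix $e$, and they are intertwiners over unipotent elements of $Sp_{2d}(\Zp)$. Theorem \ref{A} is deduced from a uniqueness theorem of Stone--von Neumann type.

\begin{theorem}\label{D}
Let $s\ge0$. Let $\nu$ be an invariant norm which is also preserved by $U_j^{p^{2s}}$ and $(U_j')^{p^{2s}}$ for all $j$. Then
\[
\nu(e)\,\|\phi\|_{\max}\le p^{(6+2s)d}\,\nu(\phi)\qquad(\phi\in\SSS).
\]
\end{theorem}

\begin{proposition}
Theorem \ref{D} implies Theorem \ref{A}.
\end{proposition}

\begin{proof}
Take $\ell$ in the interior of $I$. Choose $s$ such that $g\ell\in I$ for all $g\in Sp_{2d}(\Zp)$ with $g\equiv1\bmod p^{2s}$. For $I=\Gr$ we may take $s=0$. Let $\Gamma$ be the group generated by the operators in Theorem \ref{D}. Every $\gamma\in\Gamma$ fixes $e$ and is an intertwiner over such a $g$. Hence $\phi\mapsto\|\gamma\phi\|_\ell$ is the norm attached to $g^{-1}\ell\in I$. The norm
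\[
\nu(\phi)=\sup_{\gamma\in\Gamma}\|\gamma\phi\|_\ell
\]
is invariant under $H$ and $\Gamma$, and satisfies $\nu(e)=1$ and $\nu\le\|\cdot\|_I\le\|\cdot\|_{\max}$. Now apply Theorem \ref{D}.
\end{proof}

To prove Theorem \ref{D} we must isolate a single amplitude, and for this we must cut a function down to $\Zp$. On $p^{-k}\Zp$, the expansion of $1_{\Zp}$ in additive characters has denominator $p^k$. In other words, removing each of the $k$ annuli costs valuation $1$. We show that, with quadratic characters, the annulus $p^{-l}\Zp^\times$ can be removed at the cost of only $p^{-l}$. These costs have a finite sum. What remains is a product of very many functions on $\Zp$, which has to be inverted. Inverting the factors separately would again cost about $1$ per annulus. However, they are all units in one ring of polynomials bounded on a disc, and the passage from that ring back to characters is paid for only once.

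For Theorem \ref{B} we study the images of $\|\cdot\|_{\max}$ under the powers of a dilation. On each finite level, one basis diagonalizes all of them up to an absolute constant. It follows that, for every invariant norm $\nu$ (say with $d=1$), the function $k\mapsto\log_p\nu(1_{p^k\Zp})$ is convex up to a bounded error, and that every slope $0<r<1$ occurs. For a Lagrangian norm the eventual slope is $0$ or $1$.

The basis in question consists, up to scaling, of $q$-binomial coefficients at a root of unity. Their use in this subject is due to [OdS16]; see also [Co00]. Lemma \ref{disc}(i) is a finite form of the estimate underlying [AV75]. Similar sums of valuations appear in Arsovski's work [Ar24] on the Kakeya problem. The passage to irreducible quotients in \S4.5 follows [O21].

\section{Preliminary results}

For $n\ge1$ put
\[
\varpi_n=\psi(p^{-n})-1,\qquad \varepsilon_n=v(\varpi_n)=\frac1{p^{n-1}(p-1)}.
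\]
For $t\in\mathbb{Q}$, the symbol $p^t$ in front of an $\OO$-module stands for any element of valuation $t$.

\subsection{Polynomials bounded on a disc}

\begin{lemma}\label{disc}
Let $R$ be $\OO$, or the ring of integers of a finite extension of $\Qp$ containing $\mu_{p^n}$. Let $W$ be an element of a $\Cp$-algebra with $W^{p^n}=1$, and put $Y=(W-1)/\varpi_n$.

(i) $R[Y]$ is a finitely generated $R$-module, and $\varpi_n^{p^n}R[Y]\subset R[W]$. Here $v(\varpi_n^{p^n})=p/(p-1)\le2$.

(ii) For $1\le l\le n$ and $N\ge0$ we have $W^{Np^{n-l}}-1\in\varpi_lR[Y]$.
\end{lemma}

\begin{proof}
For $\eta\in\mu_{p^n}$ we have $W-\eta=\varpi_n(Y-y_\eta)$ with $y_\eta=(\eta-1)/\varpi_n\in R$. Taking the product over all $\eta$, we see that $Y$ satisfies a monic equation of degree $p^n$ over $R$. So $R[Y]$ is spanned by the $Y^m$ with $m<p^n$, which gives (i). Taking the product over $\eta\in\mu_{p^{n-l}}$, we get $W^{p^{n-l}}-1\in\varpi_n^{p^{n-l}}R[Y]$. Since $p^{n-l}\varepsilon_n=\varepsilon_l$, this gives (ii).
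\end{proof}

\subsection{Newton polynomials}

Let $n\ge1$ and $\zeta=\psi(p^{-n})$. For $0\le m<p^n$ put
\begin{equation}
P_m(X)=\prod_{i=0}^{m-1}(X-\zeta^i),\qquad u_m=m/p^n.
\end{equation}

\begin{lemma}\label{newton}
(i) $v(P_m(\zeta^m))\le u_mn+2$.

(ii) Let $0\le j\le n$ and $z\in\mu_{p^n}$, and let $W$ be an element of a $\Cp$-algebra with $W^{p^j}=1$. Then $P_m(zW)\in p^{u_m(n-j)-3}\OO[W]$.
\end{lemma}

\begin{proof}
Let $1\le j\le n$. For an integer $i$ we have
\[
\min\{\varepsilon_j,v(\zeta^i-1)\}=\varepsilon_n\,p^{\min\{v(i),\,n-j\}}
=\varepsilon_n\Big(1+\sum_{1\le t\le n-j,\ p^t\mid i}(p^t-p^{t-1})\Big).
\]
Let $\sigma_j$ be the sum of these numbers over some $m$ consecutive integers $i$. The number of multiples of $p^t$ among them differs from $m/p^t$ by less than $1$. Therefore
\begin{equation}\label{sigma}
\sigma_j=u_m(n-j)+\frac{p}{p-1}\,u_m+\theta,\qquad -1\le\theta\le1.
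\end{equation}
Now $v(P_m(\zeta^m))=\sum_{i=1}^mv(\zeta^i-1)$, and each term is at most $\varepsilon_1$. So this is a sum of the form $\sigma_1$, and (i) follows.

For (ii) with $j\ge1$, put $Y=(W-1)/\varpi_j$ and write $z=\zeta^b$. The factor $zW-\zeta^i=z(\varpi_jY+1-\zeta^{i-b})$ is divisible in $\OO[Y]$ by a scalar of valuation $\min\{\varepsilon_j,v(\zeta^{i-b}-1)\}$. By Lemma \ref{disc}(i),
\[
P_m(zW)\in p^{\sigma_j}\OO[Y]\subset p^{\sigma_j-2}\OO[W],
\]
and we conclude by \eqref{sigma}. If $j=0$, then $W=1$ and $v(P_m(z))\ge\sigma_1\ge u_mn-1$.
\end{proof}

\section{The maximal norm}

\subsection{Removing the annuli}

The denominator in the next proposition does not depend on $k$.

\begin{proposition}\label{cut}
For every $k\ge1$ there are finitely many $a_i\in\Zp$, $t_i\in\mathbb{Z}$ and $b_i,c_i\in\Qp$ such that
\begin{equation}\label{cuteq}
p^3\,1_{\Zp}(\xi)=\sum_ia_i\,\psi(t_i\xi^2+b_i\xi+c_i)\qquad\text{for all }\xi\in p^{-k}\Zp.
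\end{equation}
\end{proposition}

\begin{proof}
Let $R=\Zp[\mu_{p^{2k}}]$, with maximal ideal $\mathfrak m$. The functions which have the shape of the right hand side form an $R$-algebra $\mathcal A$.

For $1\le l\le k$, let $\Sigma_l$ be a set of representatives for the annulus $p^{-l}\Zp^\times$ modulo $\Zp$. It has $1/\varepsilon_l$ elements. Put
\begin{equation}
F(\xi)=\prod_{l=1}^k\ \prod_{c\in\Sigma_l}\big(1-\psi((\xi-c)^2)\big)\in\mathcal A.
\end{equation}
The factor indexed by $c$ vanishes on $c+\Zp$. Hence $F$ vanishes on all $k$ annuli.

We now restrict to $\Zp$. Let $W$ be the function $\psi(p^{-k}\xi)$ on $\Zp$. Then $W^{p^k}=1$, and we put $Y=(W-1)/\varpi_k$. For $c\in\Sigma_l$ and $\xi\in\Zp$ we have
\[
\psi((\xi-c)^2)=z_cW_c(\xi),\qquad z_c=\psi(c^2),\quad W_c(\xi)=\psi(-2c\xi).
\]
The root of unity $z_c$ has order exactly $p^{2l}$, so $v(1-z_c)=\varepsilon_{2l}$. The function $W_c$ is a power of $W^{p^{k-l}}$, so $W_c-1\in\varpi_lR[Y]$ by Lemma \ref{disc}(ii). As $\varepsilon_{2l}<\varepsilon_l$, we obtain
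\[
1-z_cW_c=(1-z_c)\Big(1-z_c\,\frac{W_c-1}{1-z_c}\Big)\in(1-z_c)\big(1+\mathfrak mR[Y]\big).
\]
The ring $R[Y]$ is finite over the local ring $R$, so $1+\mathfrak mR[Y]$ consists of units. It follows that $F|_{\Zp}=\delta E$, where $E\in R[Y]^\times$ and $\delta\in R$ has valuation
\[
v(\delta)=\sum_{l=1}^k\frac{\varepsilon_{2l}}{\varepsilon_l}=\sum_{l=1}^kp^{-l}<\frac1{p-1}.
\]
Since $\frac1{p-1}+\frac p{p-1}\le3$, Lemma \ref{disc}(i) shows that $p^3\delta^{-1}E^{-1}=G(W)$ for some polynomial $G\in R[X]$. The function $G(\psi(p^{-k}\xi))F(\xi)$ lies in $\mathcal A$. It equals $p^3$ on $\Zp$ and $0$ on the annuli.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{D}}

Fix $j$ and $\phi\in\SSS$. Choose $k$ so large that $\xi=p^sx_j$ lies in $p^{-k}\Zp$ on the support of $\phi$. Multiplication by $\psi(t_i\xi^2+b_i\xi+c_i)$ is the product of a power of $U_j^{p^{2s}}$ and an element of $H$, so it preserves $\nu$. By \eqref{cuteq}, multiplication by $1_{p^{-s}\Zp}(x_j)$ therefore has operator norm at most $p^3$. Next,
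\[
1_{\Zp}(x_j)=1_{p^{-s}\Zp}(x_j)\cdot p^{-s}\sum_{b=0}^{p^s-1}\psi(bx_j).
\]
Applying this for each $j$, we find that the operator $M$ of multiplication by $e$ has norm at most $p^{(3+s)d}$.

This argument used only $H$ and the $U_j^{p^{2s}}$. It therefore applies to the norm $\nu\circ\FF^{-1}$ as well. So $M'=\FF^{-1}M\FF$, which is convolution with $e$, has norm at most $p^{(3+s)d}$ for $\nu$. Finally,
\[
MM'\phi=\Big(\int_{\Zp^d}\phi\Big)e=c(0)\,e,
\]
where $c(0)$ is the amplitude of $\phi$ at $0$. Hence $|c(0)|\,\nu(e)\le p^{(6+2s)d}\nu(\phi)$. Replacing $\phi$ by $\rho(w)^{-1}\phi$ gives the same bound for $c(w)$. This proves Theorem \ref{D}, and with it Theorem \ref{A}. \qed

\subsection{The Weil representation}

We prove Theorem \ref{C}. Up to roots of unity, the following operators belong to the Weil representation: multiplication by $\psi(Q(x))$, for any quadratic form $Q$, and
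\[
\phi(x)\mapsto p^{k/2}\,\phi(x_1,p^{-k}x_2,x_3,\dots,x_d).
\]
Suppose that they preserve a norm $\nu$ on the even, or on the odd, functions. Choose a non-zero locally constant function $\alpha$ of that parity, supported on $\Zp^\times$. Put
\[
\phi_k(x)=\alpha(x_1)\,1_{p^k\Zp}(x_2)\,1_{\Zp^{d-2}}(x_3,\dots,x_d).
\]
The second kind of operator gives $\nu(\phi_k)=p^{k/2}\nu(\phi_0)$.

Let $k\ge1$, and let $x$ be in the support of $\phi_0$. Then $\xi=x_2/(p^kx_1)$ lies in $p^{-k}\Zp$. Evaluate \eqref{cuteq} at $\xi$, and apply the automorphism of $\Qp(\mu_{p^\infty})$ which raises roots of unity to the power $x_1^2\in\Zp^\times$. It fixes the $a_i$ and the left hand side. We obtain
\[
p^3\phi_k(x)=\sum_ia_i\,\psi\big(t_ip^{-2k}x_2^2+b_ip^{-k}x_1x_2+c_ix_1^2\big)\,\phi_0(x).
\]
Both sides vanish off the support of $\phi_0$, so this holds for all $x$. Hence $\nu(\phi_k)\le p^3\nu(\phi_0)$, a contradiction when $k>6$. \qed

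\section{Norms of intermediate slope}

\subsection{A chain of norms}

Let $D\phi(x)=\phi(p^{-1}x_1,x_2,\dots,x_d)$. This operator normalizes $H$. For $k\in\mathbb{Z}$ put
\[
e_k=D^ke=1_{p^k\Zp\times\Zp^{d-1}},\qquad\|\phi\|_k=\|D^{-k}\phi\|_{\max}.
\]
The norm $\|\cdot\|_k$ is invariant, and has an orthonormal basis of translates of $e_k$. Every invariant norm satisfies $\nu\le\nu(e_k)\|\cdot\|_k$. Define
\[
g_\nu(k)=\log_p\nu(e_k).
\]
Let $\mathbf a$ and $\mathbf b$ be the first standard basis vectors of $\Qp^d\times0$ and of $0\times\Qp^d$. Then
\begin{equation}\label{steps}
e_k=\sum_{i=0}^{p-1}\rho(ip^k\mathbf a)e_{k+1},\qquad
p\,e_{k+1}=\sum_{i=0}^{p-1}\rho(ip^{-k-1}\mathbf b)e_k.
\end{equation}
Consequently $0\le g_\nu(k+1)-g_\nu(k)\le1$.

For the rest of this subsection let $d=1$. Let $\SSS_n\subset\SSS$ be the space of functions supported on $\Zp$ and invariant under $p^n\Zp$, and keep the notation of \S2.2. For $0\le j\le n$, the functions
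\begin{equation}\label{onb}
\zeta^{bx}\,1_{a+p^j\Zp}(x)\qquad(0\le a<p^j,\ 0\le b<p^{n-j})
\end{equation}
form an orthonormal basis of $\SSS_n$ for $\|\cdot\|_j$.

Let $\tau f(x)=f(x+1)$. For $0\le m<p^n$ define $A_m\in\SSS_n$ and a functional $\lambda_m$ on $\SSS_n$ by
\[
A_m(x)=P_m(\zeta^x)\quad(x\in\Zp),\qquad\lambda_m(f)=\frac{(P_m(\tau)f)(0)}{P_m(\zeta^m)}.
\]
Gauss's identity $X^x=\sum_m\binom xm_q\prod_{i<m}(X-q^i)$, specialized at $q=\zeta$, reads
\[
X^x=\sum_{m=0}^{p^n-1}\frac{P_m(\zeta^x)}{P_m(\zeta^m)}\,P_m(X)\qquad(0\le x<p^n).
\]
Putting $X=\tau$ gives $f=\sum_m\lambda_m(f)A_m$. Thus the $A_m$ form a basis of $\SSS_n$, and the $\lambda_m$ are the dual basis.

\begin{lemma}\label{diag}
For $0\le j\le n$, $0\le m<p^n$ and $f\in\SSS_n$,
\[
\|A_m\|_j\le p^{3-u_mj},\qquad|\lambda_m(f)|\le p^{5+u_mj}\,\|f\|_j.
\]
\end{lemma}

\begin{proof}
On the coset $a+p^j\Zp$ we have $\zeta^x=\zeta^aW$, where $W=\zeta^{x-a}$ satisfies $W^{p^{n-j}}=1$. By Lemma \ref{newton}(ii), the restriction of $A_m$ to the coset lies in $p^{u_mj-3}\OO[W]$. This is the first inequality.

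For the second we may take $f$ from the basis \eqref{onb}. On the span of the functions $\tau^if$, the operator $W=\zeta^{-b}\tau$ satisfies $W^{p^j}=1$, and it preserves $\OO$-valued functions. By Lemma \ref{newton}(ii), the number $(P_m(\tau)f)(0)$ has valuation at least $u_m(n-j)-3$. Divide by $P_m(\zeta^m)$ and use Lemma \ref{newton}(i).
\end{proof}

\subsection{Convexity}

We return to arbitrary $d$.

\begin{proposition}\label{split}
Let $k_1\le k\le k_2$ with $k_1<k_2$, and let $0\le u\le1$. Then $e_k=f'+f''$, where
\[
\|f'\|_{k_1}\le p^{8+u(k-k_1)},\qquad\|f''\|_{k_2}\le p^{8-u(k_2-k)}.
\]
\end{proposition}

\begin{proof}
Tensoring with $1_{\Zp^{d-1}}$ reduces us to $d=1$. Applying a power of $D$, we may assume $k_1=0$ and $k_2=n$. By Lemma \ref{diag},
\[
\|\lambda_m(e_k)A_m\|_j\le p^{8+u_m(k-j)}\qquad(0\le j\le n).
\]
Let $f'$ be the sum of the terms $\lambda_m(e_k)A_m$ with $u_m\le u$, and $f''$ the sum of the others.
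\end{proof}

\begin{corollary}\label{convex}
For every invariant norm $\nu$ and all $k_1<k<k_2$,
\[
g_\nu(k)\le8+\frac{(k_2-k)\,g_\nu(k_1)+(k-k_1)\,g_\nu(k_2)}{k_2-k_1}.
\]
\end{corollary}

\begin{proof}
Take $u=(g_\nu(k_2)-g_\nu(k_1))/(k_2-k_1)$, which lies in $[0,1]$ by \eqref{steps}. Then apply $\nu\le\nu(e_{k_i})\|\cdot\|_{k_i}$ to $f'$ and $f''$.
\end{proof}

\subsection{The norms $\nu_r$}

Fix $0<r<1$. Define an invariant seminorm by
\begin{equation}
\nu_r(\phi)=\inf\Big\{\max_kp^{rk}\|\phi_k\|_k\ :\ \phi=\sum_k\phi_k\Big\},
\end{equation}
where the infimum is over finite decompositions in $\SSS$. Clearly $\nu_r\le p^{rk}\|\cdot\|_k$ for all $k$.

\begin{proposition}\label{nonzero}
We have $\nu_r(e)\ge p^{-8}$. Hence $\nu_r$ is a norm.
\end{proposition}

\begin{proof}
Restriction to the line $x_2=\dots=x_d=0$ does not increase any $\|\cdot\|_k$, so we may assume $d=1$. Suppose that $e=\sum\phi_k$ with $p^{rk}\|\phi_k\|_k\le c$ for all $k$. Choose $K\ge1$ so large that only indices $-K\le k\le K$ occur, and that all the $D^K\phi_k$ lie in $\SSS_n$, where $n=2K$. Applying $D^K$ we get
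\[
e_K=\sum_{j=0}^nf_j,\qquad f_j\in\SSS_n,\quad\|f_j\|_j\le c\,p^{-r(j-K)}.
\]
The basis \eqref{onb} for $\|\cdot\|_K$ consists of translates of $e_K$ by elements of $H$ which preserve $\SSS_n$. So every $f\in\SSS_n$ has a decomposition $f=\sum_jf_j$ in $\SSS_n$ with
\[
\|f_j\|_j\le c\,p^{-r(j-K)}\|f\|_K.
\]
Take $m=\lfloor rp^n\rfloor$ and $f=A_m$. By Lemma \ref{diag},
\[
1=|\lambda_m(A_m)|\le\max_j\,p^{5+u_mj}\cdot c\,p^{-r(j-K)}\cdot p^{3-u_mK}
=c\,p^8\max_jp^{(u_m-r)(j-K)}.
\]
The last exponent is at most $K/p^{2K}$. Letting $K\to\infty$ gives $c\ge p^{-8}$.
\end{proof}

\begin{corollary}\label{slope}
If an invariant norm $\nu$ is dominated by $\nu_r$, then $g_\nu(k)-rk$ is bounded on $\mathbb{Z}$.
\end{corollary}

\begin{proof}
The function $h(k)=g_\nu(k)-rk$ is bounded above, and it satisfies the inequality of Corollary \ref{convex}. For $k<0$, apply that inequality to the triple $k<0<k_2$ and let $k_2\to\infty$. This gives $h(0)\le8+h(k)$. For $k>0$, use $k_1<0<k$ and let $k_1\to-\infty$.
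\end{proof}

\subsection{The slope of a Lagrangian norm}

\begin{lemma}\label{lagr}
Let $\ell\in\Gr$ and $\nu=\|\cdot\|_\ell$. For all large $k$, the difference $g_\nu(k+1)-g_\nu(k)$ is $0$ if $\mathbf b\in\ell$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
Write $\nu(\phi)=\|T\phi\|_\infty$ for a suitably scaled intertwiner $T$, and put $\delta(\phi)=(T\phi)(0)$. Then $\nu(\phi)=\sup_w|\delta(\rho(w)\phi)|$. Moreover, for $y\in\ell$, the functional $\delta\circ\rho(y)$ is a multiple of $\delta$.

The vector $e_k$ is fixed by $\rho(y)$ for $y$ in the self-dual lattice
\[
\Lambda_k=(p^k\Zp\times\Zp^{d-1})\times(p^{-k}\Zp\times\Zp^{d-1}).
\]
Let $\Phi_k(w)=\delta(\rho(w)e_k)$. For $y\in\ell\cap\Lambda_k$, compute $\delta(\rho(y)\rho(w)e_k)$ by letting $\rho(y)$ act first on $\delta$, and then on $e_k$. The comparison shows that $\psi(\langle y,w\rangle)$ is constant on the support of $\Phi_k$. So this support lies in one coset of $(\ell\cap\Lambda_k)^\perp=\ell+\Lambda_k$. It follows that a sum of translates $\rho(w_i)e_k$, with the $w_i$ in distinct cosets of $\ell+\Lambda_k$, has norm exactly $\nu(e_k)$.

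If $\mathbf b\in\ell$, then every $(a,b)\in\ell$ has $a_1=0$. So $p^k\mathbf a\notin\ell+\Lambda_{k+1}$, and the first identity in \eqref{steps} gives $\nu(e_k)=\nu(e_{k+1})$.

Suppose that $\mathbf b\notin\ell$. If $k\ge0$ and $p^{-k-1}\mathbf b\in\ell+\Lambda_k$, then $\mathbf b\in\ell+p^{k+1}\Zp^{2d}$. As $\ell$ is closed, this fails for large $k$. The second identity in \eqref{steps} then gives $\nu(pe_{k+1})=\nu(e_k)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{B}}

Let $\widehat\SSS$ be the completion of $\SSS$ for $\|\cdot\|_{\max}$. Since $\nu_r\le\|\cdot\|_{\max}$, the norm $\nu_r$ extends to a seminorm on $\widehat\SSS$. Its kernel $J_r$ is a closed $H$-stable subspace, and $e\notin J_r$.

\begin{lemma}\label{quot}
The norm induced on $\SSS$ by the quotient norm of $\widehat\SSS/J_r$ is at most $p^{10}\nu_r$.
\end{lemma}

\begin{proof}
We first claim that $e_k$ can be approximated arbitrarily well, for $\nu_r$, by vectors $f$ with $\|f\|_{\max}\le p^{9+rk}$. For $k=0$ take $f=e$.

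For $k>0$, choose $r<u\le1$ with $(u-r)k\le1$, and apply Proposition \ref{split} with $k_1=0$. Then $f=f'$ satisfies the required bound, and
\[
\nu_r(f'')\le p^{8+uk-(u-r)k_2}\longrightarrow0\qquad(k_2\to\infty).
\]
For $k<0$, choose $0\le u<r$ with $(u-r)k\le1$, and take $k_2=0$. Then $f=f''$ satisfies the required bound, and
\[
\nu_r(f')\le p^{8+uk+(r-u)k_1}\longrightarrow0\qquad(k_1\to-\infty).
\]

Now let $0\ne\phi\in\SSS$. Write $\phi=\sum\phi_k$ with $p^{rk}\|\phi_k\|_k\le p\,\nu_r(\phi)$, and expand each $\phi_k$ in translates of $e_k$. Replacing each $e_k$ by a good enough approximation, we obtain $f\in\SSS$ with
\[
\|f\|_{\max}\le p^{10}\nu_r(\phi),\qquad\nu_r(\phi-f)\le p^{-1}\nu_r(\phi).
\]
Repeat this with $\phi-f$, and so on. The sum of the resulting series is an element $y\in\widehat\SSS$ with $\|y\|_{\max}\le p^{10}\nu_r(\phi)$ and $\phi-y\in J_r$.
\end{proof}

Let $\mathcal B$ be the Banach algebra of sums $\sum_{h\in H}a_hh$ with $a_h\to0$, where $H$ is viewed as a discrete group. It acts on $\widehat\SSS$, and closed $H$-stable subspaces are $\mathcal B$-submodules. Every $y\in\widehat\SSS$ has the form $\beta e$ with $\beta\in\mathcal B$ and $\|\beta\|=\|y\|_{\max}$.

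A proper $\mathcal B$-submodule is at distance $1$ from $e$. Indeed, otherwise it would contain $(1-\beta)e$ for some $\beta$ with $\|\beta\|<1$, and hence would contain $e$. By Zorn's lemma, $J_r$ lies in a maximal proper submodule $J$. The closure of $J$ is still proper, so $J$ is closed.

Let $\nu_r^*$ be the invariant seminorm induced on $\SSS$ by the quotient norm of $\widehat\SSS/J$. We have $\nu_r^*(e)=1$, so it is a norm. Its completion is $\widehat\SSS/J$, which is topologically irreducible because $J$ is maximal.

To see that $\nu_r^*$ is locally maximal, let $\nu'$ be an invariant norm dominated by $\nu_r^*$, with $\nu'(e)=1$. Then $\nu'\le\|\cdot\|_{\max}$, and the extension of $\nu'$ to $\widehat\SSS$ vanishes on $J$. Hence $\nu'\le\nu_r^*$.

By Lemma \ref{quot}, $\nu_r^*\le p^{10}\nu_r$. So Corollary \ref{slope} applies to every invariant norm $\nu$ dominated by $\nu_r^*$, and gives $g_\nu(k)=rk+O(1)$. Since $0<r<1$, Lemma \ref{lagr} shows that no $\|\cdot\|_\ell$ is such a norm.

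Finally, suppose that $\nu_r^*$ and $\nu_{r'}^*$ dominate a common non-zero seminorm. Then
\[
\nu(\phi)=\inf_{\phi=\phi'+\phi''}\max\{\nu_r^*(\phi'),\nu_{r'}^*(\phi'')\}
\]
is non-zero and invariant, and is dominated by both. Thus $g_\nu(k)$ is both $rk+O(1)$ and $r'k+O(1)$, which forces $r=r'$. This completes the proof of Theorem \ref{B}. \qed

\end{document}
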